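# Optimal degree bounds for the stratification of exponential sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a polynomial on a subvariety $V$ of affine $n$-space over $\mathbb F_q$. Katz, Laumon and Fouvry showed that the sum of $\psi(f(x)+h\cdot x)$ over $V$ misses square root cancellation by at most a factor $q^{(j-1)/2}$, provided that $h$ avoids a subvariety $X_j$ of codimension $j$. Their construction does not say what $X_j$ is, or how large its degree must be. We show that, in every characteristic, $X_j$ can be chosen of degree $O(D^{n-j})$, where $D$ bounds the degrees of the data, and that this exponent is optimal for every $j$. This follows from a sharp bound for the Fourier transform of any perverse sheaf. For sums defined over $\mathbb Z$, we also give an explicit choice of $X_j$ that works for almost all primes.

## 1. Introduction

Let $\psi$ be a nontrivial additive character of a finite field $\mathbb F_q$, let $V\subset\mathbb A^n$ be a locally closed subvariety of dimension $v$, and let $f$ be a polynomial. In [KL], Katz and Laumon studied the family of sums
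$$S(h)=\sum_{x\in V(\mathbb F_q)}\psi(f(x)+h\cdot x)$$
as the trace function of a Fourier transform. Building on this, Fouvry and Katz proved in [FK] that there are closed subsets $X_1\supset\dots\supset X_n$ of $\mathbb A^n$, with $\dim X_j\le n-j$, such that
$$|S(h)|\le C\,q^{(v+j-1)/2}\qquad\text{for }h\notin X_j.\tag{1}$$
If $V$ and $f$ are defined over $\mathbb Z$, the $X_j$ can be chosen independently of $q$ and $\psi$.

The constant $C$ is controlled by Katz's bounds on Betti numbers [Ka2]. Much less is known about the $X_j$. They come from the supports of the cohomology sheaves of the Fourier transform, and perversity only controls the dimension of these supports. Their degree matters as soon as one counts the exceptional $h$.

The theory of complexity of Sawin, Forey, Fresán and Kowalski [SFFK] bounds the degree of $X_1$ linearly in the complexity of the sheaf. For $j\ge2$ it gives a bound through the complexity of cohomology sheaves, whose growth is not determined there. Bonolis, Kowalski and Woo [BKW] made the stratification uniform when the coefficients of $V$ and $f$ vary. Explicit exceptional sets are known in special situations, for example for complete intersections (Hooley and Katz [Ho]). To our knowledge, both the growth of $\deg X_j$ with the degrees of $V$ and $f$ and an explicit description of $X_j$ were unknown in general.

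This paper solves these two problems. The supports themselves can be far too large (Example 8.2), so we replace them by polar varieties of the singular support. That stalks vanish outside polar varieties is a special case of results of Massey [Ma] and Sawin [Saw]. The new point is that the degrees of the polar varieties of a Fourier transform are bounded by Betti numbers of the *original* sheaf on subspaces of *small* dimension. This produces the exponent $n-j$.

Over $\mathbb Z$, we describe the $X_j$ by the directions in which critical points escape to infinity. This is in the tradition of the conditions at infinity of Broughton [Br] and Parusiński [Pa]. The integral statement has two limitations: we do not bound its finite set of excluded primes, and it does not allow a multiplicative character. The degree bound over a given finite field has neither limitation, but its $X_j$ depend on the characters and are defined over $\overline{\mathbb F}_q$.

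Section 2 recalls the results that we use, and section 3 states the main theorems. Section 4 collects some elementary lemmas. Section 5 proves the degree bound in characteristic $p$. Section 6 studies critical points at infinity over $\mathbb C$, and section 7 reduces the outcome modulo $p$. Section 8 shows that the bounds are optimal.

We use the following conventions.

- Sheaves have coefficients in $\overline{\mathbb Q}_\ell$ unless we say otherwise, with $\ell$ invertible on the base. All functors are derived.
- A complex $K$ is *semiperverse* if it lies in ${}^pD^{\le0}$, that is, if $\dim\operatorname{supp}\mathcal H^iK\le -i$ for all $i$.
- We write $b(Z,K)=\sum_i\dim H^i_c(Z,K)$, using geometric cohomology.
- The degree of a closed subset is the sum of the degrees of all its irreducible components. The empty set has dimension $-1$.
- "General" means "in a suitable dense open subset of the parameter space".

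## 2. Fourier transform and singular support

### 2.1 The Fourier transform

Let $k=\overline{\mathbb F}_p$. The Fourier transform of a complex $K$ on $\mathbb A^n_k$ is a complex $\widehat K$ on the dual space, with stalks
$$\widehat K_h=R\Gamma_c(\mathbb A^n,K\otimes\mathcal L_\psi(h\cdot x))[n].$$
This functor is perverse t-exact ([KL], section 2). We need the following case of [Ka2], Theorem 12.

**Theorem 2.1.1.** *Let $f,G_1,G_2$ be polynomials in $a$ variables over a finite field, of degree at most $D\geq 1$. Let $\chi_1,\chi_2$ be multiplicative characters, possibly trivial. Then*
$$b\big(\{G_1G_2\ne0\},\ \mathcal L_\psi(f)\otimes\mathcal L_{\chi_1}(G_1)\otimes\mathcal L_{\chi_2}(G_2)\big)=O_a(D^a).$$

### 2.2 Singular support in characteristic $p$

Let $F$ be a perverse sheaf on $\mathbb A^n_k$ with coefficients in a finite field of characteristic $\ell$. We normalize vanishing cycles $\Phi$ to be t-exact. We write $\operatorname{dimtot}$ for dimension plus Swan conductor.

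- **(S1)** ([Be], Theorem 1.3.) The singular support $SS(F)\subset T^*\mathbb A^n$ is closed, conic and of pure dimension $n$. Let $\pi:\mathbb A^n\to\mathbb A^m$ be a linear surjection. If no nonzero covector pulled back by $\pi$ lies in $SS(F)_x$, then $\pi$ is locally acyclic for $F$ near $x$.
- **(S2)** ([Sai], 5.9, 5.14 and 5.18.) The characteristic cycle $CC(F)$ is a sum of all the components of $SS(F)$, with positive integer coefficients. Let $\mu$ be a nonzero linear form such that the section $d\mu$ meets $SS(F)$ in a finite set. Then the intersection number $(CC(F),d\mu)$ equals $\sum_u\operatorname{dimtot}\Phi_u(F,\mu)$.
- **(S3)** ([Sai], 7.6.) Let $E$ be an affine subspace of codimension $e$. Suppose that $T^*\mathbb A^n|_E$ meets $SS(F)$ properly, and that no nonzero conormal covector of $E$ lies in $SS(F)$. Then $CC(F|_E[-e])$ is obtained by intersecting $CC(F)$ with $T^*\mathbb A^n|_E$ and pushing forward to $T^*E$.

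If $P$ is a perverse $\overline{\mathbb Q}_\ell$-sheaf, we choose a torsion-free perverse model over the integers of a finite extension of $\mathbb Q_\ell$. Its reduction $\overline P$ is perverse, and we write $SS(P)$ and $CC(P)$ for those of $\overline P$.

By Nakayama's lemma, if a stalk of $\overline P$ lies in degrees $\le i$, then so does the stalk of $P$. Likewise, the vanishing cycles of $P$ are zero wherever those of $\overline P$ are. At the points $u$ of (S2) the two have the same total dimension, because reduction preserves ranks and Swan conductors.

### 2.3 Singular support over $\mathbb C$

We use the microsupport of [KS], for algebraically constructible complexes. Its behaviour under proper direct images and smooth inverse images is given by [KS], 5.4.4 and 5.4.5. We also use the following facts.

- **(M1)** The set $SS(K)$ is the union of the $SS({}^p\mathcal H^iK)$, and $SS$ does not increase on passing to perverse subquotients. Indeed, $SS$ is detected by vanishing cycles, which are t-exact ([KS], 8.6.4 and 10.3.13).
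- **(M2)** The restriction of a semiperverse complex to a noncharacteristic submanifold of codimension $m$ lies in ${}^pD^{\le-m}$ ([KS], 10.3.16).
- **(M3)** ([KS], 6.3.2 and 6.2.8.) Let $J$ be the inclusion of the complement of a closed submanifold $H$, and let $(z,\zeta)\in SS(J_!K)$ with $z\in H$. Then, in local coordinates, there are sequences $(z_\nu,\zeta_\nu)\in SS(K)$ and $(z'_\nu,\zeta'_\nu)$ conormal to $H$ such that
$$z_\nu\to z,\qquad z'_\nu\to z,\qquad\zeta_\nu+\zeta'_\nu\to\zeta,\qquad|z_\nu-z'_\nu|\,|\zeta_\nu|\to0.$$
- **(M4)** ([Gi], Theorem 3.2.) Let $g\neq0$ be a polynomial, and extend the constant sheaf on $\{g\ne0\}$ by zero. Its singular support is the fibre at $s=0$ of the closure of $\{(x,s\,d\log g(x),s)\}$.

### 2.4 Horizontal complexes

A horizontal complex on $\mathbb A^n_{\mathbb Q}$ is an object of the 2-colimit over $N$ of the categories $D^b_c(\mathbb A^n_{\mathbb Z[1/N]})$. This colimit has a perverse t-structure for which restriction to the generic fibre is t-exact ([Hu], 2.5, and [Mo], section 2.5). So, after enlarging $N$, the perverse truncation triangles of the generic fibre of a complex over $\mathbb Z[1/N]$ extend over $\mathbb Z[1/N]$.

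## 3. Main theorems

### 3.1 Informal statement

The first theorem says that the degree of $X_j$ is bounded by Betti numbers of the same kind of sum, taken over general affine subspaces of dimension at most $n-j$.

The second says that, in large characteristic, the loss in (1) is governed by the critical points of $f+h\cdot x$. If the directions in which these can escape to infinity form a variety of dimension $\delta$, then $|S(h)|\ll q^{(v+1+\delta)/2}$.

### 3.2 Formal statement

**Definition 3.2.1.** For a complex $K$ on $\mathbb A^n_k$ and $0\le a\le n$, we set
$$\rho_a(K)=b(E,K\otimes\mathcal L_\psi(\lambda)),$$
where $E$ is a general affine subspace of dimension $a$ and $\lambda$ is a general linear form.

**Theorem 3.2.2.** *Let $K$ be a semiperverse complex on $\mathbb A^n_k$. There are closed subsets $X_1\supset\dots\supset X_n$ of the dual affine space with*
$$\dim X_j\le n-j,\qquad\deg X_j\le\rho_0(K)+\dots+\rho_{n-j}(K),$$
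*such that $H^i_c(\mathbb A^n,K\otimes\mathcal L_\psi(h\cdot x))=0$ for all $h\notin X_j$ and $i\ge j$.*

This is proved in section 5. To apply it, fix a polynomial $f$ and nonzero polynomials $g_0,\dots,g_r$ in $n$ variables. We set
$$V=\{g_1=\dots=g_r=0,\ g_0\ne0\},\qquad g=g_0g_1\cdots g_r.$$
We assume that $V$ is nonempty, and we fix $D\ge1$ with $\deg f+\deg g\le D$.

**Corollary 3.2.3.** *There is a constant $C=C(n,r)$ with the following property. Suppose that the data are defined over $\mathbb F_q$, let $v=\dim V$, and let $\chi$ be a multiplicative character. Then there are closed subsets $X_1\supset\dots\supset X_n$ of $\mathbb A^n_k$, with $\dim X_j\le n-j$ and $\deg X_j\le CD^{n-j}$, such that*
$$\Big|\sum_{x\in V(\mathbb F_q)}\chi(g_0(x))\,\psi(f(x)+h\cdot x)\Big|\le CD^n\,q^{(v+j-1)/2}$$
*for all $h\in\mathbb F_q^n\setminus X_j$. In particular, this estimate fails for at most $C(Dq)^{n-j}$ values of $h$.*

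*Proof.* Let $\mathcal K$ be the sheaf $\mathcal L_\psi(f)\otimes\mathcal L_\chi(g_0)$ on $V$, extended by zero. We apply Theorem 3.2.2 to $\mathcal K[v]$. Lemma 4.4 bounds both the $\rho_a$ and the total Betti number of the sum. For $h\notin X_j$, the cohomology lies in degrees $\le v+j-1$. The estimate follows from the trace formula and [De], 3.3.1. ∎

Now suppose that $f$ and the $g_i$ have integer coefficients, and let $v=\dim V_{\mathbb Q}$, with $V_{\mathbb Q}$ nonempty.

**Definition 3.2.4.** Let $\Lambda\subset\mathbb A^n\times\mathbb A^n$ be the fibre at $s=0$ of the closure of
$$\Big\{(x,h,s)\ :\ g(x)\ne0,\quad h+\nabla f(x)+s\,\frac{\nabla g(x)}{g(x)}=0\Big\}.$$
Let $\Sigma\subset\mathbb P^{n-1}\times\mathbb A^n$ be the part at infinity of the closure of $\Lambda$ in $\mathbb P^n\times\mathbb A^n$. For $1\le j\le n$, we set
$$Z_j=\{h\ :\ \dim\Sigma_h\ge j-1\}.$$

The $Z_j$ are closed subsets of $\mathbb A^n_{\mathbb Q}$, and they can be computed from $f$ and $g$ by elimination.

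**Theorem 3.2.5.**

(i) *The set $Z_j$ is contained in a closed subset of $\mathbb A^n_{\mathbb Q}$ of dimension at most $n-j$ and degree at most $1+D+\dots+D^{n-j}$.*

(ii) *There is an integer $N\ge1$ such that, for every $q$ prime to $N$, every nontrivial $\psi$, and every $h\in\mathbb F_q^n$ outside the closure of $Z_j$ in $\mathbb A^n_{\mathbb Z}$, we have*
$$|S(h)|\le C(n,r)\,D^n\,q^{(v+j-1)/2}.$$

Point (i) is proved in section 6.3, and point (ii) in section 7.

## 4. Elementary estimates

**Lemma 4.1.** *Let $P$ be perverse, and let $E$ and $\lambda$ be general, with $\dim E=a$. Then $P|_E[a-n]$ is perverse, and $H^i_c(E,P\otimes\mathcal L_\psi(\lambda))=0$ for $i\ne a-n$. Consequently $\rho_a$ is additive on exact sequences of perverse sheaves, and for every complex $K$,*
$$\rho_a(K)=\sum_i\rho_a({}^p\mathcal H^iK).$$

*Proof.* The subspace $E$ is a general fibre of a linear projection, which gives the first claim. The Fourier transform of $P|_E[a-n]$ is then perverse, so its general stalk lies in degree $-a$. This is the second claim. It implies additivity, and it shows that the perverse spectral sequence of $K$ has a single row. ∎

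**Lemma 4.2.** *We have $\rho_a(\widehat K)=\rho_{n-a}(K)$.*

*Proof.* Write $E=h_0+E_0$, with $E_0$ linear. The complex $R\Gamma_c(E,\widehat K\otimes\mathcal L_\psi(\lambda))$ is a shift of the cohomology of $K\otimes\mathcal L_\psi(h\cdot(x+\lambda))$ on $\mathbb A^n\times E$. Integrating first over $E$, we obtain
$$R\Gamma_c(-\lambda+E_0^\perp,\ K\otimes\mathcal L_\psi(h_0\cdot x)),$$
up to a shift and a twist. Here $-\lambda+E_0^\perp$ is a general affine subspace of dimension $n-a$, and $h_0$ is a general linear form. ∎

On a product of two projective spaces, we write $H_1$ and $H_2$ for the two hyperplane classes.

**Lemma 4.3.** *Let $W$ be a closed subset of pure dimension $a$ of such a product. Its image in the first factor has degree at most $\sum_{e=0}^aH_1^eH_2^{a-e}\cdot[W]$.*

*Proof.* We may assume that $W$ is irreducible, with image of dimension $e$. Then $H_1^eH_2^{a-e}\cdot[W]$ is a positive multiple of the degree of the image, and the other terms are nonnegative. ∎

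For $I\subset\{1,\dots,r\}$, let $U_I=\{g_0\prod_{i\in I}g_i\ne0\}$. For a locally closed subset $Z$, let $\mathbf 1_Z$ be the constant sheaf on $Z$ extended by zero. We have the Čech resolution
$$\cdots\to\bigoplus_{|I|=2}\mathbf 1_{U_I}\to\bigoplus_{|I|=1}\mathbf 1_{U_I}\to\mathbf 1_{U_\emptyset}\to\mathbf 1_V\to0.\tag{2}$$

**Lemma 4.4.** *The sheaf $\mathcal K$ in the proof of Corollary 3.2.3 satisfies*
$$b(E,\mathcal K\otimes\mathcal L_\psi(\lambda))=O_{n,r}(D^a)$$
*for every affine subspace $E$ of dimension $a$ and every linear form $\lambda$.*

*Proof.* Tensor (2) with $\mathcal L_\psi(f+\lambda)\otimes\mathcal L_\chi(g_0)$ and restrict to $E$. Then apply Theorem 2.1.1 to each of the $2^r$ terms. ∎

## 5. Polar varieties in characteristic $p$

Let $P$ be a perverse sheaf on $\mathbb A^n_k$. We identify $T^*\mathbb A^n$ with $\mathbb A^n\times T$, where $T$ is the space of linear forms. We remove the zero section from $SS(P)$, projectivize, and take the closure in $\mathbb P^n\times\mathbb P(T)$. The result $W$ is empty or of pure dimension $n-1$. For $0\le e\le n-1$, we set
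$$\delta_e(P)=H_1^eH_2^{n-1-e}\cdot[W].$$

### 5.1 Vanishing of stalks

The next lemma is the vanishing case of the stalk bounds of [Ma] and [Saw]. We include its short proof.

**Lemma 5.1.1.** *Let $x\in\mathbb A^n(k)$, and let $U\subset T$ be a subspace of dimension $m$ such that $\{x\}\times\mathbb P(U)$ does not meet $W$. Then $P_x$ lies in degrees $\le-m$.*

*Proof.* We may work with $\overline P$. By (S1), the projection $\pi:\mathbb A^n\to\mathbb A^m$ defined by $U$ is locally acyclic near $x$. So $\overline P_x$ is the cohomology of the Milnor fibre at $x$ over a geometric generic point $\eta$.

This Milnor fibre is a filtered limit of affine schemes that are étale over $\pi^{-1}(\eta)$. On $\pi^{-1}(\eta)$, the support of $\mathcal H^i\overline P$ has dimension at most $-i-m$. Artin's vanishing theorem now gives the result. ∎

### 5.2 Degrees of the polar varieties

We want to compute $\delta_e(P)$ by counting critical points on an affine subspace $E$. This uses a subspace of $T$ that depends on $E$, so we first check that no intersection point is lost at infinity. An analogous statement for conormal varieties over $\mathbb C$ is proved in [MRWW].

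**Lemma 5.2.1.** *Let $E$ be a general affine subspace of codimension $e\le n-1$, with direction $E_0$. Let $\mu\in T$ be general, and put $U=E_0^\perp+k\mu$. Then $W\cap(\overline E\times\mathbb P(U))$ is finite. It lies in $E\times\mathbb P(U)$, and it does not meet $E\times\mathbb P(E_0^\perp)$.*

*Proof.* The affine group acts transitively on the pairs $(E,U)$. So we may apply Kleiman's theorem [Kl] in each of its orbits on $\mathbb P^n\times\mathbb P(T)$.

The open orbit $\mathbb A^n\times\mathbb P(T)$ has dimension $2n-1$. In it, $W$ has dimension $n-1$, while $E\times\mathbb P(U)$ has dimension $n$ and $E\times\mathbb P(E_0^\perp)$ has dimension at most $n-1$. This proves the assertions over $\mathbb A^n$.

At infinity, $W$ has dimension at most $n-2$, and there are two orbits:

- The pairs $(y,\xi)$ with $\xi(y)\ne0$ form an orbit of dimension $2n-2$. It meets $\mathbb P(E_0)\times\mathbb P(U)$ in dimension $n-1$.
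- The pairs with $\xi(y)=0$ form an orbit of dimension $2n-3$. It meets $\mathbb P(E_0)\times\mathbb P(U)$ in dimension at most $n-2$, because $\mu$ is nonzero on $E_0$.

In both cases the dimensions add up to less than the dimension of the orbit. Hence the general intersection with $W$ is empty. ∎

**Proposition 5.2.2.** *We have $\delta_e(P)\le\rho_{n-e}(P)$ for $0\le e\le n-1$.*

*Proof.* Take $E$ and $\mu$ as in the lemma, and let $Q$ be the perverse sheaf $P|_E[-e]$.

The subvariety $\overline E\times\mathbb P(U)$ has class $H_1^eH_2^{n-1-e}$. By the lemma, $\delta_e(P)$ is therefore the intersection number, in $T^*\mathbb A^n$, of the reduced cycle $SS(P)$ with $E\times(\mu+E_0^\perp)$. The hypotheses of (S3) hold by the lemma and because $E$ is general. As the coefficients of $CC(P)$ are at least $1$, (S2) and (S3) give
$$\delta_e(P)\le(CC(Q),d\mu)=\sum_{u\in E}\operatorname{dimtot}\Phi_u(Q,\mu).\tag{3}$$

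Next we pass to $\mu_!Q$. Embed $E$ in $\mathbb A^1\times\mathbb P^{n-e-1}$ so that $\mu$ becomes the first projection, and extend $Q$ by zero. The support of the vanishing cycles of this extension meets $E$ in finitely many points, and these points are open and closed in the support.

By proper base change, $\bigoplus_{\mu(u)=t}\Phi_u(Q,\mu)$ is then a direct summand of $\Phi_t(\mu_!Q)$, compatibly with the action of inertia. It lies in degree $0$. So, with $M={}^p\mathcal H^0(\mu_!Q)$, the right side of (3) is at most $\sum_{t\in\mathbb A^1}\operatorname{dimtot}\Phi_t(M)$.

Finally, let $s\in k$ be general, and put $M_s=M\otimes\mathcal L_\psi(st)$. The Grothendieck–Ogg–Shafarevich formula gives
$$\chi_c(\mathbb A^1,M_s)=\sum_{t\in\mathbb A^1}\operatorname{dimtot}\Phi_t(M)+\operatorname{Sw}_\infty(M_s)-\operatorname{rk}M.$$
As $s$ is general, all the breaks of $M_s$ at infinity are at least $1$, so $\operatorname{Sw}_\infty(M_s)\ge\operatorname{rk}M$. Using Lemma 4.1 on $\mathbb A^1$, we obtain
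$$\delta_e(P)\le b(\mathbb A^1,M_s)\le b(\mathbb A^1,\mu_!Q\otimes\mathcal L_\psi(st))=b(E,P\otimes\mathcal L_\psi(s\mu)).$$
The last number is $\rho_{n-e}(P)$. ∎

### 5.3 Proof of Theorem 3.2.2

Let $P_i={}^p\mathcal H^i\widehat K$, which is zero for $i>0$, and let $W_i$ be the corresponding variety. Choose a general complete flag $T_1\subset\dots\subset T_n=T$, with $\dim T_m=m$. We set
$$X_j=\mathbb A^n\cap\bigcup_i\operatorname{pr}_1\Big(W_i\cap\big(\mathbb P^n\times\mathbb P(T_{n-j+1})\big)\Big).$$
These sets are closed and nested.

Each intersection is cut out in $W_i$ by $j-1$ general members of $|H_2|$, so it is empty or of pure dimension $n-j$. Lemma 4.3, Proposition 5.2.2, Lemma 4.1 and Lemma 4.2 give successively
$$\deg X_j\le\sum_i\sum_{e=0}^{n-j}\delta_e(P_i)\le\sum_{e=0}^{n-j}\sum_i\rho_{n-e}(P_i)=\sum_{e=0}^{n-j}\rho_{n-e}(\widehat K)=\sum_{e=0}^{n-j}\rho_e(K).$$

Let $h\notin X_j$. By Lemma 5.1.1, each stalk $(P_i)_h$ lies in degrees $\le j-1-n$. As only $i\le0$ occur, the same holds for $\widehat K_h$. This is the required vanishing. ∎

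## 6. Critical points at infinity

In this section $f$ and the $g_i$ have integer coefficients, and we work over $\mathbb C$. Let
$$\pi:V\times\mathbb A^n\to\mathbb A^n\times\mathbb A^1,\qquad\pi(x,h)=(h,\ f(x)+h\cdot x).$$
We set
$$R=\pi_!\overline{\mathbb Q}_\ell[v+n],\qquad R'={}^p\tau_{\le0}R,\qquad R''={}^p\tau_{>0}R.$$
We write $(h,t)$ for points of the target and $(\xi,\tau)$ for covectors on it.

### 6.1 The singular support of $R$

**Lemma 6.1.1.** *If $(x,\alpha)\in SS(\mathbf 1_V)$, then $(x,\alpha-\nabla f(x))\in\Lambda$.*

*Proof.* Let $U=\{g\ne0\}$. The morphism of perverse sheaves $\mathbf 1_U[n]\to\mathbf 1_{U_I}[n]$ is surjective, because its cone lies in ${}^pD^{\le-1}$. By (2) and (M1), we get $SS(\mathbf 1_V)\subset SS(\mathbf 1_U)$. The latter set is conic, so it contains $(x,-\alpha)$. Now compare (M4) with Definition 3.2.4. ∎

**Proposition 6.1.2.** *If $(h,t;\xi,0)\in SS(R)$ and $\xi\ne0$, then $([\xi],h)\in\Sigma$.*

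*Proof.* Let $F$ be the constant sheaf on
$$\{(x,h,t):x\in V,\ t=f(x)+h\cdot x\},$$
extended by zero to $\mathbb A^{2n+1}$. It is the direct image, from a smooth hypersurface, of a smooth pullback of $\mathbf 1_V$. So the covectors $(\eta,\xi,\tau)$ in $SS(F)$ satisfy
$$\eta=\alpha-\tau(\nabla f(x)+h),\qquad\xi=-\tau x,\qquad\text{with }(x,\alpha)\in SS(\mathbf 1_V).\tag{4}$$

Let $J$ be the embedding of $\mathbb A^{2n+1}$ in $\mathbb P^n\times\mathbb A^{n+1}$. Up to a shift, $R$ is the proper direct image of $J_!F$. Hence there is $z\in\mathbb P^n$ such that $(z,h,t;0,\xi,0)\in SS(J_!F)$. By (4), $z$ is at infinity.

After renumbering, we use the coordinates $w=1/x_1$ and $u_i=x_i/x_1$, for $i\ge2$, near $z$. In these coordinates,
$$\eta\cdot dx=\sum_{i\ge2}\frac{\eta_i}{w}\,du_i-\frac{\eta\cdot x}{w}\,dw.$$
The conormal covectors of the boundary are the multiples of $dw$. So (M3) gives a sequence $(x_\nu,h_\nu,t_\nu;\eta_\nu,\xi_\nu,\tau_\nu)$ in $SS(F)$ with
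$$x_\nu\to z,\quad h_\nu\to h,\quad\xi_\nu\to\xi,\quad\eta_{\nu,i}/w_\nu\to0\ \ (i\ge2),\quad\eta_\nu\cdot x_\nu\to0.$$
For the last limit, we use that the distance to the boundary is at least $|w_\nu|$.

The $u_i$ are bounded along the sequence, so $\eta_{\nu,i}x_{\nu,i}\to0$ for $i\ge2$. The last limit then gives the same for $i=1$. Therefore $|x_\nu|\,|\eta_\nu|\to0$.

On the other hand, $\tau_\nu x_\nu\to-\xi\ne0$. It follows that $z=[\xi]$ and that $\eta_\nu/\tau_\nu\to0$. By (4),
$$\alpha_\nu/\tau_\nu-\nabla f(x_\nu)=h_\nu+\eta_\nu/\tau_\nu\longrightarrow h.$$
By Lemma 6.1.1, the points $(x_\nu,\ \alpha_\nu/\tau_\nu-\nabla f(x_\nu))$ lie in $\Lambda$. Their limit $([\xi],h)$ is therefore in $\Sigma$. ∎

### 6.2 Restriction to lines

**Corollary 6.2.1.** *If $h\notin Z_j$, then the restriction of $R'$ to $\{h\}\times\mathbb A^1$ lies in ${}^pD^{\le j-1-n}$.*

*Proof.* Put $m=n-j+1$. As $\dim\Sigma_h\le j-2$, there is a subspace $U\subset\mathbb C^n$ of dimension $m$ such that $\mathbb P(U)$ does not meet $\Sigma_h$.

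The submanifold $(h+U^\perp)\times\mathbb A^1$ has conormal space $U\times\{0\}$. By Proposition 6.1.2 and (M1), it is noncharacteristic for $R'$ along $\{h\}\times\mathbb A^1$, hence in a neighbourhood of this line. By (M2), the restriction of $R'$ to this submanifold lies there in ${}^pD^{\le-m}$. Restriction to a closed subvariety preserves this condition. ∎

The complex $R''$ is handled by the universal hyperplane argument of [BBD], 5.4.11.

**Lemma 6.2.2.** *The cohomology sheaves of $R''$ are lisse.*

*Proof.* Let $G$ be the graph of $f|_V$ in $\mathbb P=\mathbb P^{n+1}$, and let $A=\mathbf 1_G[v]$, which is semiperverse. Let $I\subset\mathbb P\times\mathbb P^\vee$ be the incidence variety, with projections $p_1$ and $p_2$. Put $\overline R=p_{2*}p_1^*A[n]$. We identify $(h,t)$ with the hyperplane $y+h\cdot x=t$. Then $R$ is the restriction of $\overline R$ to an open subset of $\mathbb P^\vee$.

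Both $I$ and $\mathbb P\times\mathbb P^\vee$ are smooth over $\mathbb P$. So we have a Gysin triangle
$$\overline R[-1](-1)\to R\Gamma(\mathbb P,A)\otimes\overline{\mathbb Q}_\ell[n+1]\to B\xrightarrow{+1},$$
where $B$ is the direct image of $A\boxtimes\overline{\mathbb Q}_\ell[n+1]$ from the complement of $I$. This complement is affine over $\mathbb P^\vee$, so $B$ is semiperverse. Hence ${}^p\mathcal H^i\overline R$ is a shifted constant sheaf for every $i\ge1$. ∎

### 6.3 Proof of Theorem 3.2.5(i)

Take the closure in $\mathbb P^n\times\mathbb P^n\times\mathbb A^1$ of the set in Definition 3.2.4. It is irreducible and dominates $\mathbb A^1$, so it is flat over $\mathbb A^1$, with fibres of pure dimension $n$.

Its general fibre is the closure of the graph of
$$x\mapsto(g:-g\nabla f-s\nabla g).$$
This map is given by polynomials of degree at most $D$. Write $H_x$ and $H_h$ for the two hyperplane classes. By Bézout's theorem, the degree of $H_x^{n-e}H_h^e$ on the general fibre is at most $D^e$. By flatness, the same holds on the fibre at $0$.

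The closure $\overline\Lambda$ is a union of components of that fibre. Thus
$$H_x^{n-e}H_h^e\cdot[\overline\Lambda]\le D^e.$$

No component of $\overline\Lambda$ lies over the hyperplane at infinity of the $x$-space. We intersect $\overline\Lambda$ with this hyperplane, and then with $j-1$ general hyperplanes of the $x$-space defined over $\mathbb Q$. The result is empty or of pure dimension $n-j$, and the intersection cycle has class $H_x^j\cdot[\overline\Lambda]$. By Lemma 4.3, its image in the $h$-space has degree at most $\sum_{e=0}^{n-j}D^e$.

This image contains $Z_j$, because a closed subset of $\mathbb P^{n-1}$ of dimension at least $j-1$ meets every intersection of $j-1$ hyperplanes. ∎

## 7. Reduction modulo $p$

We need a standard tameness statement (compare [Ka1], 4.7.1).

**Lemma 7.1.** *Let $\mathcal F$ be a constructible sheaf on $\mathbb A^n\times\mathbb A^1$ over $\mathbb Z[1/N]$. After enlarging $N$, its restriction to every geometric line $\{h\}\times\mathbb A^1$ is tame at infinity.*

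*Proof.* Let $S\subset\mathbb A^n_{\mathbb Z[1/N]}$ be integral, with generic point of characteristic $0$. After shrinking $S$, we may assume that it is regular, and that $\mathcal F$ is lisse on $S\times\mathbb A^1$ outside a closed subset that is finite over $S$.

Then $\mathcal F$ is lisse on a punctured neighbourhood of the section at infinity. It is tame along this section, because the generic point of $S$ has characteristic $0$. By Abhyankar's lemma, it is tame at infinity on every fibre over $S$.

By Noetherian induction, finitely many such $S$ cover $\mathbb A^n_{\mathbb Q}$. They then cover $\mathbb A^n_{\mathbb Z[1/N]}$ for a larger $N$. ∎

*Proof of Theorem 3.2.5(ii).* The complex $R$ is defined over $\mathbb Z[1/\ell]$, compatibly with base change. By section 2.4, the triangle $R'\to R\to R''$ extends over some $\mathbb Z[1/N]$. We write $R_h$, $R'_h$ and $R''_h$ for the restrictions to $\{h\}\times\mathbb A^1$. We enlarge $N$ so that the following three conditions hold.

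- **(a)** The cohomology sheaves of $R''$ are lisse over $\mathbb Z[1/N]$. This is possible by Lemma 6.2.2.
- **(b)** The cohomology sheaves of $R'_h$ and $R''_h$ are tame at infinity, for every geometric point $h$. This is possible by Lemma 7.1.
- **(c)** For every $j$, and every geometric point $h$ outside the closure of $Z_j$, we have $R'_h\in{}^pD^{\le j-1-n}$.

To justify (c), put $i_0=j-1-n$. The condition says that $\mathcal H^iR'_h=0$ for $i>i_0$, and that $\mathcal H^{i_0}R'_h$ has finite support. So the set of $h$ where it fails is constructible. By Corollary 6.2.1, the generic fibre of this set lies in $Z_j$. Hence the whole set lies in the closure of $Z_j$ once $N$ is sufficiently divisible.

Now let $q$ be prime to $N$, and let $h\in\mathbb F_q^n$ be outside the closure of $Z_j$. By the projection formula,
$$R\Gamma_c(V_k,\mathcal L_\psi(f+h\cdot x))[v+n]=R\Gamma_c(\mathbb A^1_k,R_h\otimes\mathcal L_\psi).$$
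By (a) and (b), the cohomology sheaves of $R''_h$ are geometrically constant, so they contribute nothing. We may therefore replace $R_h$ by $R'_h$.

By (b), the sheaves $\mathcal H^iR'_h\otimes\mathcal L_\psi$ are totally wild at infinity, so they have no $H^2_c$. By (c), they have no $H^1_c$ for $i\ge i_0$, and they vanish for $i>i_0$. The displayed complex thus lies in degrees $\le i_0$. In other words,
$$H^w_c(V_k,\mathcal L_\psi(f+h\cdot x))=0\qquad\text{for }w\ge v+j.$$
We conclude by Lemma 4.4, the trace formula and [De], 3.3.1. ∎

## 8. Optimality

**Example 8.1.** Fix $1\le j<n$ and $d\ge1$. Write $x=(y,z)$, with $y\in\mathbb A^{n-j}$ and $z\in\mathbb A^j$, and write $h=(h',h'')$ accordingly. Take
$$g_0=1,\qquad g_i=\prod_{c=0}^{d-1}(y_i-c)\quad(1\le i\le n-j),\qquad f=z_1\,w(y),\qquad w(y)=\sum_id^{i-1}y_i.$$
Then $V$ is a union of $d^{n-j}$ parallel $j$-planes, and we can take $D=(n-j)d+2$.

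Suppose that $p>d^{n-j}$, so that $w$ takes different values on these planes. For each such value $c$, and for every power $q$ of $p$, we have $|S(h)|=q^j$ on the affine subspace $h''=(-c,0,\dots,0)$. The right side of (1) is $Cq^{j-1/2}$.

So, whatever the constant $C$, a set $X_j$ for which (1) holds over all extensions must contain these $d^{n-j}$ subspaces. They have dimension $n-j$, and therefore
$$\deg X_j\ge d^{n-j}.$$
The same argument applies to a set defined over $\mathbb Q$ that works for all large $p$. Thus the exponent $n-j$ in Corollary 3.2.3 and Theorem 3.2.5 cannot be lowered. For $j=n$, the case $V=\mathbb A^n$, $f=0$ shows that $X_n$ cannot always be empty.

In this example, a general affine subspace of dimension less than $n-j$ misses $V$, and one of dimension $n-j$ meets it in $d^{n-j}$ points. Hence $\rho_0+\dots+\rho_{n-j}=d^{n-j}$, and the bound of Theorem 3.2.2 is attained exactly.

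**Example 8.2.** The sets $X_j$ cannot be replaced by the actual supports of the cohomology sheaves. Let $n\ge2$, let $\Delta\subset k$ have $d$ elements, and let $\Omega_i=\{h_i\notin\Delta\}$. Let $P$ be the kernel of the surjection of perverse sheaves
$$\bigoplus_{i=1}^n\mathbf 1_{\Omega_i}[n]\to\overline{\mathbb Q}_\ell[n].$$
Write $P=\widehat K$, with $K$ perverse.

The constituents of $P$ are $n-1$ constant sheaves on $\mathbb A^n$ and the constant sheaves on $nd$ hyperplanes. By Lemmas 4.1 and 4.2, we have $\sum_a\rho_a(K)=nd+n-1$.

The only cohomology sheaf of $P$ in degree greater than $-n$ is $\mathcal H^{1-n}P$. It is the cokernel of $\bigoplus_i\mathbf 1_{\Omega_i}\to\overline{\mathbb Q}_\ell$, so its support is $\Delta^n$, which has degree $d^n$. Theorem 3.2.2 covers this support by a hypersurface of degree linear in $d$.
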